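# Bilaplacian problems with a sign-changing coefficient: necessary and sufficient Fredholm conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and let $\sigma\in L^\infty(\Omega)$ be real valued. Chesnel proved that $\Delta(\sigma\Delta\cdot):H^2_0(\Omega)\to H^{-2}(\Omega)$ is Fredholm of index zero if $\sigma^{-1}$ is bounded and $\sigma$ has one sign near $\partial\Omega$. We give a necessary and sufficient condition, valid for every $\sigma$, in terms of blow-up limits at the boundary. From it we determine all sign patterns which guarantee the Fredholm property regardless of the size of $\sigma$. When two materials are separated by a $\mathscr C^1$ interface which meets a $\mathscr C^1$ boundary, we find exactly which contrasts are admissible, and the answer is the same in every dimension $d\ge2$. This explicit criterion extends to all planar corners and to convex edges. We show that it can fail at a reentrant edge.

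## Contents

1. Introduction
2. Bilaplacian with a measurable coefficient
3. Bilaplacian with an interface meeting the boundary
4. Appendix: non convex edges in dimension $d\ge3$

## 1 Introduction

The Interior Transmission Eigenvalue Problem arises when one looks for incident waves which are not scattered by a penetrable inclusion. Let the inclusion be a bounded Lipschitz domain $\Omega\subset\mathbb R^d$, $d\geq 2$, with refractive index $n$, and set $\sigma=(n^2-1)^{-1}$. The problem amounts to finding $k$ and a non zero $v\in H^2_0(\Omega)$ such that $(\Delta+k^2)\big(\sigma(\Delta+k^2n^2)v\big)=0$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and we equip $H_0^2(\Omega)$ with the inner product $(\Delta v,\Delta v')$. Up to a compact perturbation, the operator of the transmission problem is $B:H^2_0(\Omega)\to H^2_0(\Omega)$, where
$$(Bv,v')_{H^2_0(\Omega)}=(\sigma\Delta v,\Delta v'),\qquad\forall v,v'\in H^2_0(\Omega).\tag{1}$$
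Our goal is to determine the real coefficients $\sigma\in L^\infty(\Omega)$ for which $B$ is Fredholm.

Chesnel [3, Theorem 3.1] proved that this is the case if $\sigma^{-1}\in L^\infty(\Omega)$ and $\sigma$ has a constant sign near $\partial\Omega$. A sign condition near the boundary also underlies Sylvester's discreteness theorem [13], and it remains the hypothesis for bounded coefficients in the recent survey [2]. For changes of sign on the boundary, [3, Proposition 3.1] gives a negative result. It concerns a straight interface meeting a straight boundary in 2D, and says that $B$ is not Fredholm when the contrast is negative and lies outside an explicit closed interval. It does not decide the contrasts in this interval, nor the case $d\ge3$.

We approach the question through Toeplitz operators on spaces of harmonic functions. On smooth domains, Choe, Lee and Na [4] characterized compactness for positive symbols and found the essential spectrum for uniformly continuous symbols. Boundary rescalings are used in [5] to study commutators on the disk. For holomorphic functions on the ball, Fredholm criteria by limit operators are due to Suárez [12] and Hagger [8]. We follow the limit operator scheme, including the nested localization argument of Lindner and Seidel [9], with Hardy's inequality in place of automorphisms and kernel estimates. For interfaces, we use reflections in the spirit of the T-coercivity method developed for $\operatorname{div}(\sigma\nabla\cdot)$ in [1].

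The paper is organized as follows. In Section 2, we characterize the Fredholm property for arbitrary $\sigma$ (Theorem 2.1) and deduce the optimal form of the sign condition (Theorem 2.2). In Section 3, we make the criterion explicit when an interface reaches the boundary (Theorem 3.1). The main point there is a convexity inequality, which shows that no new bad contrast appears when $d\ge3$ at smooth points or convex edges. Appendix 4 shows that new bad contrasts do appear at some reentrant edges. We do not compute all of them.

A bounded operator is called Fredholm if it has closed range and finite dimensional kernel and cokernel. Since $B$ is selfadjoint, its index is zero whenever it is Fredholm. We shall use Weyl's criterion: a bounded selfadjoint operator $L$ is Fredholm if and only if there is $c>0$ such that $\liminf\|Lf_m\|\ge c$ for every weakly null sequence of unit vectors. Otherwise, $Lf_m\to0$ for one such sequence.

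## 2 Bilaplacian with a measurable coefficient

### 2.1 Reduction to harmonic functions

Functions on an open set $U\subset\mathbb R^d$ are extended by zero. Let $b^2(U)$ be the space of harmonic functions in $L^2(U)$, and $P_U$ the orthogonal projection of $L^2(\mathbb R^d)$ onto it. By Weyl's lemma,
$$L^2(U)=b^2(U)\oplus\overline{\Delta\mathscr C_0^\infty(U)}.\tag{2}$$
For real $p\in L^\infty(U)$, define the selfadjoint operator
$$T(U,p):b^2(U)\to b^2(U),\qquad u\mapsto P_U(pu).$$
It is invertible if $p$ is uniformly positive or uniformly negative. On $L^2(\Omega)$, we write $P=P_\Omega$ and $Q=I-P$. The range of $Q$ is $\Delta H^2_0(\Omega)$.

**Proposition 2.1.** *The operator $B$ is Fredholm if and only if $\sigma^{-1}\in L^\infty(\Omega)$ and $T(\Omega,\sigma^{-1})$ is Fredholm.*

*Proof.* Assume that $B$ is Fredholm. Let $x_0\in\Omega$ be a Lebesgue point of $\sigma^2$, and let $\phi\in\mathscr C_0^\infty(\mathbb R^d)$ satisfy $\|\Delta\phi\|=1$. The unit vectors $v_m=m^{d/2-2}\phi(m(\cdot-x_0))$ tend weakly to zero in $H_0^2(\Omega)$, and $\|Bv_m\|_{H_0^2}\le\|\sigma\Delta v_m\|\to|\sigma(x_0)|$. Hence $|\sigma|\ge c$ a.e.

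Now assume that $q=\sigma^{-1}$ is bounded. The operator $B$ is unitarily equivalent to $Q\sigma Q$ on the range of $Q$. The identity $\sigma(qP+Q)=P+\sigma Q$ can be written
$$\sigma\,(PqP+Q)(I+QqP)=(P+Q\sigma Q)(I+P\sigma Q).$$
Since $QqP$ and $P\sigma Q$ have square zero, the factors $\sigma$, $I+QqP$ and $I+P\sigma Q$ are invertible. The result follows. □

### 2.2 Fredholm property

Set $\delta_U=\operatorname{dist}(\cdot,\mathbb R^d\setminus U)$ and $\delta=\delta_\Omega$. Given a real $q\in L^\infty(\Omega)$ and points $x_m\in\Omega$ with $\delta_m:=\delta(x_m)\to0$, put
$$U_m=(\Omega-x_m)/\delta_m,\qquad q_m(y)=q(x_m+\delta_my).$$

**Definition 2.1.** *A pair $(U,p)$ is a boundary limit of $(\Omega,q)$ if, for some such sequence, $\delta_{U_m}\to\delta_U$ locally uniformly and $q_m\to p$ weakly-$*$ in $L^\infty(\mathbb R^d)$.*

Every such sequence has a subsequence which produces a boundary limit. Indeed, we may assume that $x_m\to O\in\partial\Omega$, and apply the Arzelà–Ascoli theorem to the rescaled graphs in a Lipschitz chart at $O$. This also shows that $U$ is a rotated Lipschitz epigraph, hence connected, that $1_{U_m}\to1_U$ a.e., and that each compact subset of $U$ lies in $U_m$ for large $m$.

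**Theorem 2.1.** *Let $\sigma\in L^\infty(\Omega)$ be real valued. Then $B$ is Fredholm if and only if $\sigma^{-1}\in L^\infty(\Omega)$ and $T(U,p)$ is invertible for every boundary limit $(U,p)$ of $(\Omega,\sigma^{-1})$.*

**Remark 2.1.** No uniform bound on the inverses is required. Under the hypothesis of [3, Theorem 3.1], each $p$ is uniformly of one sign, so that theorem is a special case.

The proof uses two classical facts. The first is Hardy's inequality on bounded Lipschitz domains [7, Theorem 1.4.4.4]:
$$\|v/\delta^2\|+\|\nabla v/\delta\|\le C\|\Delta v\|,\qquad\forall v\in H^2_0(\Omega).\tag{3}$$
By scaling, it holds in every $U_m$ with the same constant. The second is the existence of a regularized distance [11, Chapter VI, Theorem 2]. This is a function $\rho\in\mathscr C^\infty(U)$, comparable to $\delta_U$, with $|\nabla^k\rho|\le C_k\delta_U^{1-k}$.

Let $A=I+P(q-1)P$, which is the direct sum of $T(\Omega,q)$ and an identity operator. Define $A_m$ and $A_\infty$ in the same way from $(U_m,q_m)$ and $(U,p)$. Rescaling makes $A_m$ unitarily equivalent to $A$.

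**Lemma 2.1.** *Let $(U,p)$ be a boundary limit of $(\Omega,q)$ and set $P_m=P_{U_m}$. Then:*

*i) $P_m\to P_U$ strongly;*

*ii) $P_m(q_mh)\to P_U(ph)$ in $L^2$ for every $h\in L^2(U)$;*

*iii) $\|(A_m-A_\infty)1_K\|\to0$ for every compact $K\subset U$.*

*Proof.* For $f\in L^2(\mathbb R^d)$, write $1_{U_m}f=P_mf+\Delta v_m$ with $v_m\in H_0^2(U_m)$. Then $\|\nabla^2v_m\|=\|\Delta v_m\|\le\|f\|$. By (3), any subsequence has a further subsequence along which $P_mf\rightharpoonup u\in b^2(U)$ and $v_m\rightharpoonup v$ in $H^2_{loc}(U)$. Moreover, $f=u+\Delta v$ in $U$, and $v/\delta_U^2$ and $\nabla v/\delta_U$ are in $L^2(U)$.

Take $\eta\in\mathscr C_0^\infty(\mathbb R)$ equal to $1$ near $0$ and set $\eta_j(y)=(1-\eta(j\rho(y)))\,\eta(|y|/j)$. Since $\delta_U(y)\le1+|y|$, the functions $\delta_U|\nabla\eta_j|+\delta_U^2|\Delta\eta_j|$ are uniformly bounded. Dominated convergence gives $\Delta(\eta_jv)\to\Delta v$ in $L^2(U)$. By (2), $u=P_Uf$. Thus $P_m\to P_U$ weakly. These are orthogonal projections, so i) follows.

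If $f_m\rightharpoonup f$, then $P_mf_m\rightharpoonup P_Uf$ by i). Weakly convergent sequences of harmonic functions converge locally uniformly. Therefore $1_KP_U$ is compact and $1_K(P_m-P_U)f_m\to0$, whence $\|1_K(P_m-P_U)\|\to0$. Taking adjoints, we see that $P_m1_K$ converges in norm to the compact operator $P_U1_K$. This gives ii) for $h$ supported in $K$, and then for all $h$ by density.

Finally, in
$$P_mq_mP_m1_K=P_mq_m(P_m-P_U)1_K+P_mq_mP_U1_K,$$
the first term tends to zero in norm. The second tends to $P_UpP_U1_K$ in norm, by ii) and compactness. This proves iii). □

**Lemma 2.2.** *For each $\varepsilon>0$ there is $R(\varepsilon)$ with the following property. For every non zero $f\in L^2(\Omega)$, there is a non zero $f'\in L^2(\Omega)$, with compact support in $\Omega\cap\operatorname{supp}f$, such that*
$$\frac{\|Af'\|}{\|f'\|}\le\frac{\|Af\|}{\|f\|}+\varepsilon,\qquad|x-x'|\le R(\varepsilon)\,\delta(x)\quad\forall x,x'\in\operatorname{supp}f'.\tag{4}$$

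*Proof.* Choose a real $\chi\in\mathscr C_0^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\chi(\cdot-k)^2=1$. For $N\ge1$ and $j=(k,l)\in\mathbb Z\times\mathbb Z^d$, define on $\Omega$
$$\phi_j(x)=\chi\big(N^{-1}\log\rho(x)-k\big)\prod_{i=1}^d\chi\big(e^{-N(k+2)}x_i-l_i\big).$$
Then $\sum\phi_j^2=1$, and each point belongs to at most $2^{d+1}$ supports. On $\operatorname{supp}\phi_j$ we have $e^{N(k-1)}\le\rho\le e^{N(k+1)}$. So this support satisfies the second condition of (4) with $R=Ce^{3N}$. For the same reason, the functions $w_j=\delta|\nabla\phi_j|+\delta^2|\Delta\phi_j|$ satisfy $\sum w_j^2\le CN^{-2}$.

For $v\in H_0^2(\Omega)$ and $u\in b^2(\Omega)$, we have
$$P(\phi_j\Delta v)=-P[\Delta,\phi_j]v,\qquad(\phi_ju,\Delta v)=-(u,[\Delta,\phi_j]v),$$
and $|[\Delta,\phi_j]v|\le2w_j(|v|/\delta^2+|\nabla v|/\delta)$. By (3), these identities give
$$\sum_j\|P\phi_jQf\|^2\le CN^{-2}\|f\|^2,\qquad\|Q\phi_jPf\|\le C\|w_jPf\|.$$
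Now $[P,\phi_j]=P\phi_jQ-Q\phi_jP$ and $[A,\phi_j]=P(q-1)[P,\phi_j]+[P,\phi_j](q-1)P$. Hence $\sum\|[A,\phi_j]f\|^2\le\varepsilon^2\|f\|^2$ for all $f$, if $N$ is large. The triangle inequality yields
$$\sum_j\|A\phi_jf\|^2\le\Big(\frac{\|Af\|}{\|f\|}+\varepsilon\Big)^2\sum_j\|\phi_jf\|^2.$$
One of the functions $f'=\phi_jf$ is therefore suitable. □

*Proof of Theorem 2.1.* By Proposition 2.1, we may assume that $q=\sigma^{-1}$ is bounded and replace $B$ by $A$.

⋆ NECESSITY. Let $f\in L^2(U)$ be a unit vector with compact support in $U$. The unit vectors $f_m=\delta_m^{-d/2}f((\cdot-x_m)/\delta_m)$ tend weakly to zero. If $A$ is Fredholm, Lemma 2.1 gives $\|A_\infty f\|=\lim\|Af_m\|\ge c$. By density, the selfadjoint operator $T(U,p)$ is bounded below, so it is invertible.

⋆ SUFFICIENCY. Suppose that $A$ is not Fredholm. Then there is a weakly null sequence of unit vectors of $b^2(\Omega)$ whose images under $A$ tend to zero. This sequence tends to zero locally uniformly. By truncation, we obtain non zero functions $f_{m,m+1}$, supported in $\{\delta\le1/m\}$, with $\|Af_{m,m+1}\|\le2^{-m}\|f_{m,m+1}\|$.

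Apply Lemma 2.2 successively with $\varepsilon=2^{-k}$ for $k=m,m-1,\dots,1$. We obtain unit vectors $f_{m,k}$ such that
$$\operatorname{supp}f_{m,k}\subset\operatorname{supp}f_{m,k+1},\qquad\|Af_{m,k}\|\le2^{1-k}.$$
Their supports satisfy the second condition of (4) with $R_k=R(2^{-k})$. Choose $x_m\in\operatorname{supp}f_{m,1}$ and extract a boundary limit $(U,p)$ along this sequence.

Fix $k$. For $m\geq k$, the point $x_m$ belongs to $\operatorname{supp}f_{m,k}$. So on the rescaled support of $f_{m,k}$ we have $|y|\le R_k$ and $\delta_{U_m}(y)\ge(1+R_k)^{-1}$. For large $m$, these supports lie in a fixed compact subset of $U$. Lemma 2.1 iii) gives $\inf_{\|f\|=1}\|A_\infty f\|\le2^{1-k}$. As $k$ is arbitrary, $T(U,p)$ is not invertible. □

### 2.3 The optimal sign condition

For $0<\varepsilon\le1/2$, let $M_\varepsilon q(x)$ be the mean of $q$ over the ball of centre $x$ and radius $\varepsilon\delta(x)$. Define $M_\varepsilon p$ on $U$ in the same way, using $\delta_U$. For a boundary limit,
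$$M_\varepsilon p(y)=\lim_{m\to\infty}M_\varepsilon q(x_m+\delta_my),\qquad\forall y\in U.\tag{5}$$
For a measurable set $E\subset\Omega$, let $\vartheta_E=M_{1/2}1_E$ be its local density.

**Theorem 2.2.** *The following assertions are equivalent.*

*i) $B$ is Fredholm whenever $\sigma,\sigma^{-1}\in L^\infty(\Omega)$, $\sigma<0$ in $E$ and $\sigma>0$ in $\Omega\setminus E$.*

*ii) $B$ is Fredholm for $\sigma=1_{\Omega\setminus E}+\kappa1_E$, for every $\kappa<0$.*

*iii) $\min(\vartheta_E(x),1-\vartheta_E(x))\to0$ as $\delta(x)\to0$.*

**Remark 2.2.** Condition iii) says that $1_E$ has vanishing mean oscillation at the boundary. For holomorphic functions, the link between such conditions and compactness of Hankel operators goes back to Zhu [14].

*Proof.* Clearly i) implies ii).

⋆ iii) ⇒ i). Let $(U,p)$ be a boundary limit of $(\Omega,\sigma^{-1})$. Along a subsequence, $(\Omega,1_E)$ has a limit $(U,e)$ with $0\le e\le1$. By (5), the continuous function $M_{1/2}e$ takes only the values $0$ and $1$. Since $U$ is connected, either $e=0$ or $e=1$ in $U$. For some $c,C>0$, we have
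$$c-C1_E\le\sigma^{-1}\le-c+C(1-1_E)\quad\text{in }\Omega.$$
Thus $p\ge c$ or $p\le-c$ in $U$, and Theorem 2.1 applies.

⋆ ii) ⇒ iii). Let $S=T(\Omega,1_E)$, so that $0\le S\le I$. By ii) and Proposition 2.1, $\mu-S$ is Fredholm for all $\mu\in(0,1)$. Hence $S-S^2$ is compact. Notice that $\|Q(1_Eu)\|^2=((S-S^2)u,u)$ for $u\in b^2(\Omega)$.

Let $(U,e)$ be any boundary limit of $(\Omega,1_E)$, and let $e_m$ be the rescaled indicator functions. Pick a non zero $u\in b^2(U)$, for instance a derivative of high order of a fundamental solution with pole outside $\overline U$. We have $P_mu\to u$, so the functions $P_mu$, scaled back unitarily to $\Omega$, tend weakly to zero in $b^2(\Omega)$. By compactness, $e_mP_mu-P_m(e_mP_mu)\to0$.

Lemma 2.1 then shows that $e_mu$ converges strongly to the harmonic function $h=P_U(eu)$. Its weak limit is $eu$, so $h=eu$. From $e_mu\,(u-e_mu)=0$ we get $h(u-h)=0$. By analyticity, $h=0$ or $h=u$. Since $u\ne0$ a.e., $e=0$ or $e=1$ in $U$. Formula (5) at $y=0$ shows that $0$ and $1$ are the only possible cluster values of $\vartheta_E$ at the boundary. □

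⋄ EXAMPLE. Choose points $a_j\in\Omega$, $j\geq1$, which accumulate at every point of $\partial\Omega$ and satisfy $\delta(a_{j+1})\le\delta(a_j)/2$. The union $E$ of the balls of centre $a_j$ and radius $2^{-j}\delta(a_j)$ satisfies iii). For any $\sigma$ as in i), $B$ is Fredholm although $\sigma$ changes sign near every boundary point.

Both signs may also occupy a positive proportion of the volume, if they are finely mixed.

**Corollary 2.1.** *Assume that $\sigma,\sigma^{-1}\in L^\infty(\Omega)$ and that there is $c>0$ with $\liminf_{\delta(x)\to0}|M_\varepsilon(\sigma^{-1})(x)|\ge c$ for every $\varepsilon\in(0,1/2]$. Then $B$ is Fredholm.*

*Proof.* For any boundary limit, (5) gives $|M_\varepsilon p(y)|\ge c$. By continuity, the sign of $M_\varepsilon p(y)$ is independent of $(\varepsilon,y)$. Letting $\varepsilon\to0$, we find that $p\ge c$ a.e. or $p\le-c$ a.e. □

## 3 Bilaplacian with an interface meeting the boundary

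### 3.1 Fredholm property

Let $\Omega_1,\Omega_2$ be disjoint open subsets of $\Omega$ which cover it up to a null set. We assume that $\sigma=\sigma_j$ in $\Omega_j$, where $\sigma_1>0$ is continuous on $\overline{\Omega_1}$ and $\sigma_2<0$ is continuous on $\overline{\Omega_2}$. On $\Gamma=\partial\Omega\cap\overline{\Omega_1}\cap\overline{\Omega_2}$, define the contrast $\kappa=\sigma_2/\sigma_1<0$.

We use coordinates $x=(r\cos\theta,r\sin\theta,z)$, with $z\in\mathbb R^{d-2}$ absent if $d=2$, and we set $W(a,b)=\{r>0,\ a<\theta<b\}$. We consider two kinds of points $O\in\Gamma$.

- $O$ is a *junction with angles* $0<\alpha<\omega<2\pi$ if there is a local $\mathscr C^1$ diffeomorphism $\Psi$, with $\Psi(O)=0$ and $D\Psi(O)$ orthogonal, which locally maps $\Omega,\Omega_1,\Omega_2$ onto $W(0,\omega),W(0,\alpha),W(\alpha,\omega)$. We write $\beta=\omega-\alpha$.
- $O$ is a *tangency point* if, in orthonormal coordinates centred at $O$, we have locally $\Omega=\{x_d>f_0(x')\}$, and $\Omega_1,\Omega_2$ are, in some order, the parts of $\Omega$ below and above the graph of a function $f_1$. Here $f_0,f_1$ are of class $\mathscr C^1$ and vanish at $0$ together with their gradients.

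**Theorem 3.1.** *Assume that each point of $\Gamma$ is a junction or a tangency point. If $d\ge3$, assume that $\omega\le\pi$ at the junctions. Then $B$ is Fredholm if and only if there is no tangency point and, at every junction,*
$$|\kappa\alpha+\beta|<|\kappa\sin\alpha+e^{i\omega}\sin\beta|.\tag{6}$$

A transversal crossing of two $\mathscr C^1$ hypersurfaces is a junction with $\omega=\pi$. There, the right hand side of (6) equals $(1-\kappa)\sin\alpha$. This gives the following statement.

**Corollary 3.1.** *Let $d\ge2$. Assume that, near each point of $\Gamma$, $\partial\Omega$ is of class $\mathscr C^1$ and $\Omega_1,\Omega_2$ are the parts of $\Omega$ on the two sides of a $\mathscr C^1$ hypersurface. Then $B$ is Fredholm if and only if, at every point of $\Gamma$, this hypersurface is transversal to $\partial\Omega$ and the aperture $\alpha$ of $\Omega_1$ satisfies*
$$-\frac{\pi-\alpha+\sin\alpha}{\alpha-\sin\alpha}<\kappa<-\frac{\pi-\alpha-\sin\alpha}{\alpha+\sin\alpha}.\tag{7}$$

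The endpoints in (7) are the numbers $\ell_\mp(\alpha)$ computed in [3] for $d=2$.

⋄ EXAMPLE. For a ball of $\mathbb R^d$ divided into two homogeneous half-balls, $B$ is Fredholm exactly when $-\frac{\pi+2}{\pi-2}<\kappa<-\frac{\pi-2}{\pi+2}$. This includes $\kappa=-1$, the critical contrast for $\operatorname{div}(\sigma\nabla\cdot)$.

The proof rests on a model problem. Let $W=W(0,\omega)$, and let $p(\theta)$ equal a constant $p_1>0$ on $(0,\alpha)$ and a constant $p_2<0$ on $(\alpha,\omega)$. Set
$$F(\tau)=\int_0^\omega p\,e^{2\tau\theta}d\theta,\qquad Z=\int_0^\omega p\,e^{2i\theta}d\theta.$$
For $p_j=1/\sigma_j(O)$, condition (6) is equivalent to
$$|F(0)|<|Z|.\tag{8}$$

**Proposition 3.1.** *If $T(W,p)$ is invertible, then (8) holds. The converse is true if $\omega\le\pi$ or $d=2$.*

This proposition is proved in §3.2–3.4.

*Proof of Theorem 3.1.* We apply Theorem 2.1, considering sequences $x_m\to O\in\partial\Omega$. If $O\notin\Gamma$, the limit coefficient is a non zero constant, and the limit operator is invertible.

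⋆ JUNCTIONS. After a rotation, $D\Psi(O)=I$. The maps $y\mapsto(\Psi(x_m+\delta_my)-\Psi(x_m))/\delta_m$ converge locally uniformly to the identity. Let $\xi_m$ be the point $\Psi(x_m)/\delta_m$ with its $z$ component set to zero. Then $\delta_W(\xi_m)\to1$. After extraction, there are two cases.

If $|\xi_m|\to\infty$, the distance from $\xi_m$ to $\{\theta=\alpha\}$ tends to infinity, and the limit coefficient is again a non zero constant. If $\xi_m$ converges, the boundary limit is a translate of $(W,p)$ with $p_j=1/\sigma_j(O)$. The second case does occur, for $x_m=\Psi^{-1}(\xi/m)$ with $\xi\in W$. By Proposition 3.1, all the limit operators at $O$ are invertible if and only if (6) holds.

⋆ TANGENCY POINTS. Since $O\in\Gamma$, there are points $x'_m\to0$ with $f_1(x_m')>f_0(x_m')$. Take $x_m=(x_m',f_1(x_m'))$. The limit domain is $U=\{y_d>-1\}$. The limit coefficient equals $a$ for $y_d<0$ and $b$ for $y_d>0$, where $ab<0$. In terms of the Fourier transform in $y'$, the formula
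$$\hat u(\xi,y_d)=\sqrt{2|\xi|}\,e^{-|\xi|(y_d+1)}\phi(\xi)$$
identifies $b^2(U)$ unitarily with $L^2(\mathbb R^{d-1})$. The limit operator becomes multiplication by $a(1-e^{-2|\xi|})+be^{-2|\xi|}$. This continuous function has a zero, so the operator is not invertible. □

### 3.2 Proof of ill-posedness in a wedge

We truncate an oscillating singularity, as in [3, §3.2]. For $\tau\in\mathbb R$, set
$$V_\tau=\operatorname{span}(e^{(\tau+i)\theta},e^{-(\tau+i)\theta})\subset L^2(0,\omega).$$
In this basis, the form $\int p|\varphi|^2$ has determinant $F(\tau)F(-\tau)-|Z|^2$. For large $\tau$ the determinant is negative, because $F(\tau)<0<F(-\tau)$. If (8) fails, it therefore vanishes at some $\tau\geq0$. Then there is a non zero $\varphi\in V_\tau$ with $p\varphi\perp V_\tau$.

Solve $\psi''+(1+i\tau)^2\psi=p\varphi$ with $\psi(0)=\psi'(0)=0$. The solutions of the homogeneous equation are the complex conjugates of the elements of $V_\tau$. Green's formula gives $\psi(\omega)=\psi'(\omega)=0$. The functions $s=r^{-1+i\tau}\varphi$ and $v=r^{1+i\tau}\psi$ satisfy $\Delta s=0$ and $\Delta v=ps$ in $W$.

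Let $\eta\in\mathscr C_0^\infty(-1,1)$ equal $1$ near $0$, and set $\phi_m=\eta(2+m^{-1}\log r)\,\eta(|z|)$. On its support, $e^{-3m}\le r\le e^{-m}$ and $r|\nabla\phi_m|+r^2|\Delta\phi_m|\le C/m$. Thus $u_m=\phi_ms$ and $v_m=\phi_mv\in H^2_0(W)$ satisfy
$$\|u_m\|^2=cm,\qquad\|r^2\Delta u_m\|+\|\Delta v_m-pu_m\|\le C.$$
For $h\in\mathscr C_0^\infty(W)$, Poincaré's inequality in $\theta$, used twice, gives $\|h/r^2\|\le C\|\nabla^2h\|=C\|\Delta h\|$. Hence $|(u_m,\Delta h)|\le C\|\Delta h\|$. By (2), both $u_m-P_Wu_m$ and $P_W(pu_m)$ are bounded in $L^2$. So $T(W,p)P_Wu_m$ is bounded while $\|P_Wu_m\|\to\infty$, and $T(W,p)$ is not invertible. □

### 3.3 Convex wedges in dimension $d\ge2$

We begin with three observations which hold for any $\omega$. First, (8) means that the function
$$g(t):=\int_0^\omega p\sin^2(\theta-t)\,d\theta=\tfrac12\big(F(0)-\operatorname{Re}(Ze^{-2it})\big)\tag{9}$$
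takes both signs. Second, if $t\le\alpha/2$, $w\ge0$ and $\varrho$ is nondecreasing, then
$$\int_0^\omega p(\theta)\,w(\theta)\,\varrho(|\theta-t|)\,d\theta\le\varrho(\alpha-t)\int_0^\omega p(\theta)\,w(\theta)\,d\theta.\tag{10}$$
Indeed, $|\theta-t|\le\alpha-t$ where $p>0$, and $|\theta-t|\ge\alpha-t$ where $p<0$. Third, the symmetry $p(\theta)\mapsto-p(\omega-\theta)$ exchanges the two sectors and preserves (8).

Assume now that $\omega\le\pi$. We shall split $b^2(W)$ into a uniformly negative and a uniformly positive subspace, both of the form
$$X_t=\{u\in b^2(W)\,|\,u=0\text{ on }\{\theta=t\}\},\qquad0<t<\omega.$$
Let $\mathcal H=L^2(r\,dr\,dz)$. The next lemma uses a differential inequality for norms on cross-sections, in the manner of Carleman's method.

**Lemma 3.1.** *If $u\in X_t$, then $\|u(\theta)\|_{\mathcal H}^2=\varrho(|\theta-t|)\sin^2(\theta-t)$ for some nonnegative nondecreasing function $\varrho$.*

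*Proof.* Interior estimates for harmonic functions show that $r^k\nabla^ku\in L^2(W(a,b))$ for all $k$, whenever $0<a<b<\omega$. Hence $\theta\mapsto u(\theta)$ is smooth with values in $\mathcal H$, and the integrations by parts below are justified. The operator $D=r\partial_r+1$ is skewsymmetric in $\mathcal H$, and $\partial_\theta^2u=-(D-1)^2u-r^2\Delta_zu$. Therefore
$$\operatorname{Re}(\partial^2_\theta u,u)_{\mathcal H}=\|Du\|^2_{\mathcal H}+\|r\nabla_zu\|_{\mathcal H}^2-\|u\|_{\mathcal H}^2\ge-\|u\|_{\mathcal H}^2.$$
Put $y(\theta)=\|u(\theta)\|_{\mathcal H}$. Where $y>0$, we have $|y'|\le\|\partial_\theta u\|_{\mathcal H}$ and
$$yy''+y'^2=\|\partial_\theta u\|_{\mathcal H}^2+\operatorname{Re}(\partial_\theta^2u,u)_{\mathcal H}.$$
It follows that $y''+y\ge0$ there.

Fix $b\in(t,\omega)$ and set $h=y-y(b)\sin(\theta-t)/\sin(b-t)$ on $[t,b]$. This function vanishes at both ends, and $h''+h\ge0$ where $h>0$. Choose $k>1$ with $k(b-t)<\pi$. If $h$ were positive somewhere, then $h/\cos(k(\theta-\frac{t+b}2))$ would have a positive interior maximum. At that point $h''\le-k^2h<-h$, a contradiction. So $h\le0$, which proves that $y/\sin(\theta-t)$ is nondecreasing on $(t,\omega)$.

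The same argument applies on the other side of $t$. Finally, by the Schwarz reflection principle, $y(t+s)=y(t-s)$ whenever both sides are defined. □

**Lemma 3.2.** *If $0<t_1\le\alpha/2$ and $(\alpha+\omega)/2\le t_2<\omega$, then $b^2(W)=X_{t_1}+X_{t_2}$.*

*Proof.* Let $u\in b^2(W)$, $G=W(t_1,t_2)$ and $\gamma=t_2-t_1<\pi$. Take a smooth function $\chi(\theta)$ equal to $0$ near $t_1$ and to $1$ near $t_2$. Then $f=\Delta(\chi u)$ satisfies $r^2f=2\chi'\partial_\theta u+\chi''u\in L^2(G)$.

Let $Y$ be the completion of $\mathscr C_0^\infty(G)$ for the norm $\|\nabla h\|$. Poincaré's inequality in $\theta$ gives $\|h/r\|\le(\gamma/\pi)\|\nabla h\|$. So the form $a(h,k)=(\nabla(h/r),\nabla(rk))$ is bounded on $Y$, and
$$\operatorname{Re}a(h,h)=\|\nabla h\|^2-\|h/r\|^2\ge(1-\gamma^2/\pi^2)\|\nabla h\|^2.$$
By the Lax–Milgram theorem, there is $h\in Y$ with $a(h,k)=(r^2f,k/r)$ for all $k\in Y$. Thus $-\Delta(h/r)=f$.

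The functions $u_1=\chi u+h/r$ and $u_2=u-u_1$ belong to $b^2(G)$. Away from the edge, they are locally $H^1$ up to the faces, and $u_j$ has zero trace on $\{\theta=t_j\}$. Since $2t_1<t_2$ and $2t_2-\omega>t_1$, odd reflection extends $u_1$ to $W(0,t_2)$ and $u_2$ to $W(t_1,\omega)$ as square integrable harmonic functions. The relation $u_1+u_2=u$ then extends both to $W$. □

*Proof of sufficiency in Proposition 3.1 for $\omega\le\pi$.* We have
$$Z=(p_1-p_2)\sin\alpha\;e^{i\alpha}+|p_2|\sin\omega\;e^{i(\omega-\pi)}.$$
So $Z$ has an argument in $[\omega-\pi,\alpha]$. By (8) and (9), $g$ attains a negative minimum at some $t\in[(\omega-\pi)/2,\alpha/2]$. If $t<0$, then $\omega-t<\pi$ and $\sin\theta/\sin(\theta-t)$ is positive and increasing on $(0,\omega)$. In this case, (10) with $w=\sin^2(\theta-t)$ gives $g(0)<0$. By continuity, there is in all cases $t_1\in(0,\alpha/2]$ with $g(t_1)<0$. By symmetry, there is $t_2\in[(\alpha+\omega)/2,\omega)$ with $g(t_2)>0$.

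Choose $0<\varepsilon<\min(p_1,|p_2|)$ such that
$$\int_0^\omega(p+\varepsilon)\sin^2(\theta-t_1)\,d\theta\le0\le\int_0^\omega(p-\varepsilon)\sin^2(\theta-t_2)\,d\theta.$$
Lemma 3.1 and (10), applied to $p+\varepsilon$, give $(pu_1,u_1)\le-\varepsilon\|u_1\|^2$ for $u_1\in X_{t_1}$. By symmetry, $(pu_2,u_2)\ge\varepsilon\|u_2\|^2$ for $u_2\in X_{t_2}$. Decompose $u\in b^2(W)$ as $u_1+u_2$ using Lemma 3.2. Then
$$\operatorname{Re}\big(T(W,p)u,\,u_2-u_1\big)=(pu_2,u_2)-(pu_1,u_1)\ge\tfrac\varepsilon2(\|u_1\|+\|u_2\|)^2.$$
Hence $\|T(W,p)u\|\ge\frac\varepsilon2\|u\|$, and $T(W,p)$ is invertible. □

### 3.4 Reentrant corners in dimension $d=2$

It remains to prove sufficiency when $d=2$ and $\omega>\pi$. We use the Mellin transform (see [10] for this reduction in the half-plane). Taking the Fourier transform of $ru$ in the variable $\log r$ identifies $b^2(W)$ with the square integrable functions $\tau\mapsto\varphi_\tau\in V_\tau$. The operator $T(W,p)$ acts on each $V_\tau$ by the compression $T_\tau$ of multiplication by $p$.

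The two eigenvalues of $T_\tau$ are continuous in $\tau$. They tend to $p_1$ and $p_2$ as $|\tau|\to\infty$, because the normalized basis functions concentrate at $0$ and $\omega$. So it suffices to show that each $T_\tau$ has a negative and a positive eigenvalue. By symmetry, we only need to find a negative one.

Choose $t$ with $g(t)<0$. The function $\varphi=\sinh(\tau(\theta-\alpha/2)+i(\theta-t))$ belongs to $V_\tau$, and
$$|\varphi|^2=\sin^2(\theta-t)+\sinh^2(\tau(\theta-\alpha/2)).$$
By (10) with $\varrho(s)=\sinh^2(\tau s)/s^2$, we have $\int p|\varphi|^2<0$ provided that
$$12\int_0^\omega p\,(\theta-\alpha/2)^2d\theta=p_1\alpha^3-|p_2|\beta(3\omega^2+\beta^2)\le0.\tag{11}$$
Now $g(t)<0$ implies $p_1(\alpha-|\sin\alpha|)\le2|p_2|\beta$. We also have $\alpha-|\sin\alpha|\ge2\alpha^3/(3\omega^2)$. For $\alpha\le\pi$, this follows from $\sin\alpha\le\alpha(1-\alpha^2/\pi^2)$, and for $\alpha>\pi$ from $\alpha-1\ge2\alpha/3$. Together these inequalities give (11), which completes the proof of Proposition 3.1. □

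## 4 Appendix: non convex edges in dimension $d\ge3$

We show that the restriction $\omega\le\pi$ cannot simply be removed from Theorem 3.1.

**Proposition 4.1.** *Let $d\ge3$ and $\omega=7\pi/4$. For every sufficiently small $\alpha>0$, there is a contrast $\kappa<0$ satisfying (6) for which $T(W,p)$ is not invertible. Consequently, $B$ is not Fredholm in any configuration with such a junction.*

*Proof.* Let $S=T(W,1_{W(0,\alpha)})$. Let $\mu_-$ and $\mu_+$ be the minimum and the maximum over $t$ of
$$\int_0^\alpha\sin^2(\theta-t)\,d\theta\Big/\int_0^\omega\sin^2(\theta-t)\,d\theta\ \in(0,1).$$
By (9), the coefficient $p=1_{(0,\alpha)}-\mu$ satisfies (8) exactly when $\mu_-<\mu<\mu_+$. So we must show that the spectrum of $S$ meets $(\mu_-,\mu_+)$. Taking $t=\pi/2$ and $t=\alpha/2$ gives, as $\alpha\to0$,
$$\mu_+\ge c\alpha,\qquad\mu_-\le\frac{\alpha^3}{12L}(1+o(1)),\qquad\text{where }L=\int_0^\omega\sin^2\theta\,d\theta=\frac{7\pi}8+\frac14.\tag{12}$$

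⋆ A TEST FUNCTION. The modified Bessel functions satisfy, for $\nu,\nu'\in(0,1)$ [6, 6.576.4],
$$\int_0^\infty K_\nu K_{\nu'}\,r\,dr=\frac{\pi^2}4k(\nu,\nu'),\qquad k(\nu,\nu')=\frac{\nu^2-\nu'^2}{\cos\pi\nu'-\cos\pi\nu},\quad k(\nu,\nu)=\frac{2\nu}{\pi\sin\pi\nu}.$$
Set $s_\nu(\theta)=\sin(\nu\theta)/\nu$ and $N(\nu,\nu')=k(\nu,\nu')\big(\int_0^\omega s_\nu s_{\nu'}\,d\theta-L\big)$. Direct computation gives
$$\begin{aligned}
N(\tfrac12,\tfrac12)&=\tfrac1\pi(2\omega-2\sin\omega-L)=\tfrac{21}8+\tfrac{\sqrt2-1/4}\pi<3,\\
\lim_{\nu\to1}N(\nu,\tfrac12)&=2\sin^3\tfrac\pi8-\tfrac34L<-2,\\
\lim_{\nu\to1}N(\nu,\nu)&=\tfrac2{\pi^2}(3L-\omega\sin^2\omega)=\tfrac{7\pi+3}{2\pi^2}<\tfrac43.
\end{aligned}$$
We can therefore fix $\nu_1=1/2$ and $\nu_2<1$ such that $4N(\nu_1,\nu_1)+12N(\nu_1,\nu_2)+9N(\nu_2,\nu_2)<0$. This means that the planar solution
$$w=2K_{\nu_1}(r)s_{\nu_1}(\theta)+3K_{\nu_2}(r)s_{\nu_2}(\theta)$$
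of $\Delta w=w$ satisfies
$$\int_0^\omega\!\!\int_0^\infty|w|^2\,r\,dr\,d\theta<L\int_0^\infty|\partial_\theta w(r,0)|^2\,r\,dr.\tag{13}$$
Fix $\chi\in\mathscr C_0^\infty(\mathbb R^{d-2}\setminus\{0\})$ with $\|\chi\|=1$. Define $u\in b^2(W)$ through its unitary Fourier transform in $z$:
$$\hat u(r,\theta,\zeta)=\chi(\zeta)\,|\zeta|\,w(|\zeta|r,\theta-\alpha/2).$$
As $\alpha\to0$, $\|u\|^2$ tends to the left hand side of (13), while $12\alpha^{-3}(Su,u)$ tends to the integral on the right hand side. With (12), we obtain for small $\alpha$
$$(Su,u)-\mu_-\|u\|^2\ge c\alpha^3.\tag{14}$$

⋆ ESTIMATE OF $Su$. Write $u=\sum_{j=1}^2f_j(r,z)s_{\nu_j}(\theta-\alpha/2)$. The functions $f_j$ do not depend on $\alpha$. They belong to $\mathcal H$, and remain there after any number of applications of $r\partial_r$, $\nabla_z$ and multiplication by $r$. Solve
$$\psi_j''=1_{(0,\alpha)}\,s_{\nu_j}(\theta-\alpha/2),\qquad\psi_j(0)=\psi_j'(0)=0.$$
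The right hand side has mean zero. So $\psi_j$ is constant on $(\alpha,\omega)$, and $|\psi_j|\le C\alpha^3$ everywhere. With $\eta$ as in §3.2, the function $v=\eta(\theta)r^2\sum_jf_j\psi_j$ belongs to $H^2_0(W)$. For small $\alpha$,
$$\Delta v-1_{W(0,\alpha)}u=\sum_j\psi_j\Big(\eta''f_j+\eta\big((r\partial_r+2)^2+r^2\Delta_z\big)f_j\Big).$$
Since $P_W\Delta v=0$, we deduce that $\|Su\|\le C\alpha^3$.

⋆ CONCLUSION. By (12) and (14), for small $\alpha$,
$$\big((S-\mu_-)(S-\mu_+)u,u\big)\le\|Su\|^2-\mu_+\big((Su,u)-\mu_-\|u\|^2\big)\le C\alpha^6-c\alpha^4<0.$$
By the spectral theorem, $S$ has spectrum in $(\mu_-,\mu_+)$. The last assertion follows from Theorem 2.1, because $(W,p)$ is, up to a rigid motion, a boundary limit at the junction. □

## References

[1] A.-S. Bonnet-Ben Dhia, L. Chesnel, P. Ciarlet Jr. T-coercivity for scalar interface problems between dielectrics and metamaterials. *ESAIM Math. Model. Numer. Anal.* 46 (2012).

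[2] F. Cakoni, M. S. Vogelius. Transmission eigenvalues and non-scattering. arXiv:2602.06250.

[3] L. Chesnel. Bilaplacian problems with a sign-changing coefficient. *Math. Methods Appl. Sci.* 39 (2016), 4964–4979. Statement numbers refer to the 2013 arXiv version.

[4] B. R. Choe, Y. J. Lee, K. Na. Toeplitz operators on harmonic Bergman spaces. *Nagoya Math. J.* 174 (2004), 165–186.

[5] P. Cui, Z. Huang, Y. Lu, C. Zu. Finite-rank and compact Toeplitz commutators on the harmonic Bergman space. arXiv:2611.08988.

[6] I. S. Gradshteyn, I. M. Ryzhik. *Table of Integrals, Series, and Products*, 7th edition. Academic Press, 2007.

[7] P. Grisvard. *Elliptic Problems in Nonsmooth Domains*. Pitman, 1985.

[8] R. Hagger. The essential spectrum of Toeplitz operators on the unit ball. arXiv:1705.04553.

[9] M. Lindner, M. Seidel. An affirmative answer to a core issue on limit operators. *J. Funct. Anal.* 267 (2014).

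[10] M. Loaiza, C. Lozano. On C\*-algebras of Toeplitz operators on the harmonic Bergman space. *Integral Equations Operator Theory* 76 (2013).

[11] E. M. Stein. *Singular Integrals and Differentiability Properties of Functions*. Princeton University Press, 1970.

[12] D. Suárez. The essential norm of operators in the Toeplitz algebra on $A^p(\mathbb B_n)$. *Indiana Univ. Math. J.* 56 (2007).

[13] J. Sylvester. Discreteness of transmission eigenvalues via upper triangular compact operators. *SIAM J. Math. Anal.* 44 (2012).

[14] K. Zhu. VMO, ESV, and Toeplitz operators on the Bergman space. *Trans. Amer. Math. Soc.* 302 (1987).
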